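\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Factors of Cauchy--Mirimanoff polynomials of prime index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Boyd, Martin, and Thom~\cite{BMT} proved that the square of a prime $p$ divides some number $n^n\pm(n-m)^{n-m}m^m$ with $p\nmid m$ exactly when
\[
f_p(x)=\frac{(x+1)^p-x^p-1}{p}
\]
has a root in $\F_p$ other than $0$ and $-1$. The polynomials $f_p$ thus govern the square factors of trinomial discriminants. As recalled in \cite[Section 5]{BMT}, their factorization over $\Q$ is a much older problem, and that problem is our subject.

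Throughout, $p\ge11$ is prime and $d=\lfloor (p-2)/6\rfloor$. It is convenient to work with $F_p(x)=-f_p(-x)$. Cauchy observed that
\begin{equation}\label{cauchy}
F_p(x)=\frac{1-x^p-(1-x)^p}{p}=x(1-x)(x^2-x+1)^{\epsilon}E_p(x),
\end{equation}
where $\epsilon=1$ if $p\equiv5\pmod 6$ and $\epsilon=2$ if $p\equiv1\pmod6$. The monic polynomial $E_p\in\Z[x]$, of degree $6d$, is the \emph{Cauchy--Mirimanoff polynomial}, with the sign of its variable changed.

\begin{conjecture}[Mirimanoff \cite{Mir}]\label{conj}
For every prime $p\ge11$, the polynomial $E_p$ is irreducible over $\Q$.
\end{conjecture}

The analogous polynomials of composite index can sometimes be treated with Newton polygons, as Filaseta did for index $2p$ (see \cite{Hel}) and Irick did for index $3p$ \cite{Iri}. For prime index, Helou \cite{Hel} described the symmetries that a factor must have, and Tzermias \cite{Tz} ruled out factors of small degree. Apart from computations with individual primes, we know of no earlier result that proves irreducibility for prime index.

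We do not prove Conjecture~\ref{conj}, nor any of the density conjectures of \cite{BMT}. We establish Conjecture~\ref{conj} for two explicit families of primes, and for every prime we find a system of linear congruences that all factors must satisfy. The families are the following.

\begin{theorem}\label{family}
Suppose that $p-2$ or $(p-1)/2$ is prime. Suppose also that $m=2d+1$ is prime and that $-1$ and $2$ generate $(\Z/m\Z)^\times$. Then $E_p$ is irreducible over $\Q$.
\end{theorem}

\noindent For example, the theorem applies to $p=11$, $13$, $19$, $23$, $43$, $59$, $61$, and $73$. Neither family is known to be infinite, but a standard conjecture on primes suffices.

\begin{corollary}\label{dickson}
If $r$, $2r+1$, $6r+5$, and $6r+7$ are all prime, then $E_{6r+7}$ is irreducible. In particular, Dickson's prime tuples conjecture implies that Conjecture~\ref{conj} holds for infinitely many primes.
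\end{corollary}

Our result for arbitrary primes involves the Mirimanoff polynomials
\[
\varphi_k(x)=\sum_{j=1}^{p-1}j^{k-1}x^j .
\]
Products $\varphi_k\varphi_{p-k}$ are familiar from the criteria of Mirimanoff and Vandiver for the first case of Fermat's last theorem (see \cite{Rib}). The same products obstruct the factorization of $E_p$.

\begin{theorem}\label{reciprocity}
Let $g\in\Z[x]$ be a monic divisor of $E_p$. Then for $2\le k\le p-2$,
\[
\sum_{g(a)=0}\frac{\varphi_k(a)\,\varphi_{p-k}(1-a)}{a^p(1-a)^p}\equiv0\pmod p .
\]
\end{theorem}

\noindent Here the sum runs over the complex roots of $g$, with multiplicity. It is an integer because $a$ and $1-a$ are algebraic units. The proof applies Hilbert's reciprocity law to the values of the trinomials $x^t+x-1$ at a $p$th root of unity. Using explicit reciprocity to obtain such congruences is classical in the first case of Fermat's last theorem, and the obstruction is of the kind studied by Bass, Milnor, and Serre \cite{BMS}. The application to factors of $E_p$ appears to be new.

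There are more congruences than there are six-element orbits of roots, and this leads to a criterion that requires no factoring, either over $\Q$ or over a finite field. In equation~\eqref{theta} we write down $d-1$ explicit binary forms $\Theta_0,\dots,\Theta_{d-2}$ of degree $p$ over $\F_p$.

\begin{theorem}\label{criterion}
If $\Theta_0,\dots,\Theta_{d-2}$ are linearly independent over $\F_p$, then $E_p$ is irreducible over $\Q$.
\end{theorem}

\noindent We expect the hypothesis to hold for every $p$, but we have not proved this.

Section~\ref{prelim} collects the facts about factors of $E_p$ that we need. Theorem~\ref{family} is proved in Section~\ref{twin}, and Theorem~\ref{reciprocity} in Section~\ref{recip}. In Section~\ref{rank} we prove Theorem~\ref{criterion}, work through an example, and discuss what remains open.

\section{Preliminary lemmas}\label{prelim}

Set
\[
\Phi=x^2-x+1,\qquad \Pi=x-x^2,\qquad J=\Phi^3/\Pi^2 .
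\]
The elementary symmetric functions of $-x$, $x-1$, $1$ are $0$, $-\Phi$, $\Pi$, and the sum of their $p$th powers is $pF_p(x)$. Waring's formula for power sums therefore gives equation~\eqref{cauchy} with
\begin{equation}\label{waring}
E_p=\Pi^{2d}\,\E_p(J),\qquad
\E_p(J)=\sum_{j=0}^{d}\frac1{2j+1}\binom{(p-3)/2-j}{2j}J^{d-j}\in\Z[J].
\end{equation}
In particular, $E_p(0)=E_p(1)=1$ and $E_p(1-x)=x^{6d}E_p(1/x)=E_p(x)$. We fix a primitive $p$th root of unity $\zeta$.

\begin{lemma}\label{unit}
If $g\in\Z[x]$ is a monic divisor of $E_p$, then $g(\zeta)$ is a unit of $\Z[\zeta]$.
\end{lemma}

\begin{proof}
It divides $F_p(\zeta)/(1-\zeta)=-(1-\zeta)^{p-1}/p$, which is a unit.
\end{proof}

The next lemma goes back to Helou \cite{Hel}. We include a proof.

\begin{lemma}\label{symmetry}
Every monic divisor $g\in\Z[x]$ of $E_p$ has the form $\Pi^{2e}G(J)$, where $G\in\Z[J]$ is a monic divisor of $\E_p$ of degree $e$. In particular, $g(1-x)=g(x)$ and $g(1)=1$, and $E_p$ is irreducible if and only if $\E_p$ is.
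\end{lemma}

\begin{proof}
We first show that the multiset of roots of $g$ is stable under $x\mapsto1/x$. This is true for $E_p$, so after replacing $g$ by $E_p/g$ if necessary we may assume that $0<n=\deg g<p/2$. By Kummer's lemma \cite[Proposition 1.5]{Was}, a unit of $\Z[\zeta]$ is a power of $\zeta$ times a real unit. Hence $g(\zeta)=\zeta^jg(\zeta^{-1})$ for some $j$. The same equation holds with $\zeta$ replaced by any $p$th root of unity, including $1$, and so
\[
g(x)\equiv x^jg(x^{-1})\pmod{x^p-1}.
\]
Thus the coefficients of $g$, arranged on the circle $\Z/p\Z$, are invariant under the reflection $i\mapsto j-i$. The unique longest gap between nonzero coefficients runs from $n$ to $p$, and the reflection must exchange its ends. Therefore $j\equiv n\pmod p$ and $g(x)=x^ng(1/x)$.

Applying this to both $g(x)$ and $\pm g(1-x)$, we see that the roots of any $g$ are stable under $x\mapsto1/x$ and $x\mapsto x/(x-1)$. These maps generate a group of order six whose orbits are the fibres of $J$. The only short orbits are $\{0,1,\infty\}$, $\{-1,2,\frac12\}$, and the pair of roots of $\Phi$. None of them contains a root of $E_p$, since $E_p(0)=1$, $F_p(-1)\ne0$, and $\E_p(0)>0$. So $g$ is a product of polynomials $\Phi^3-J_0\Pi^2$, where $J_0$ runs over some of the roots of $\E_p$. The resulting monic divisor $G$ of $\E_p$ has rational coefficients, and hence integer coefficients.
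\end{proof}

We also need to know that two complementary factors cannot have the same roots modulo $p$. For this we use Mit'kin's theorem that $f_p$ has at most $2p^{2/3}+2$ roots in $\F_p$ (\cite[Theorem 1]{Mit}, in the form quoted in \cite[Section 5]{BMT}). We also use the computation, reported in \cite{BMT}, that $59$ is the only prime below $79$ for which $f_p$ has a root in $\F_p$ besides the roots of $x(x+1)(x^2+x+1)$, and that $f_{59}$ has $14$ roots in $\F_{59}$.

\begin{lemma}\label{simple}
The reduction of $E_p$ modulo $p$ has a simple root in $\overline{\F}_p$.
\end{lemma}

\begin{proof}
In $\F_p[x]$ we have
\[
F_p'(x)=(1-x)^{p-1}-x^{p-1}=\frac{x-x^p}{x(1-x)} .
\]
So every multiple root of $F_p$ lies in $\F_p$ and is exactly double. If $E_p$ had no simple root, it would have $3d$ distinct roots in $\F_p$, none of them a root of $\Pi\Phi$. Counting the roots of $\Pi\Phi$ as well, $F_p$ would have at least $(p-1)/2$ roots in $\F_p$. This exceeds $2p^{2/3}+2$ when $p\ge79$, and the computation just quoted excludes the smaller primes.
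\end{proof}

\section{Twin primes and safe primes}\label{twin}

When $p$ is suitably related to a second prime $\ell$, the roots of $\E_p$ modulo $\ell$ can be written down.

\begin{proposition}\label{modl}
Suppose that $p=\ell+2$ or $p=2\ell+1$ with $\ell$ prime, and let $m=2d+1$. Then the roots of $\E_p$ in $\overline{\F}_\ell$ are the $d$ distinct numbers
\[
\frac{27}{2-w-w^{-1}}\qquad(w^m=1,\ w\ne1).
\]
\end{proposition}

\begin{proof}
In both cases $\ell\ge5$, and $\ell\equiv2\pmod3$ because $3\nmid p$. We have $3m=\ell-2$ in the first case and $3m=2\ell-1$ in the second, so $\ell\nmid m$.

Let $\omega\in\overline{\F}_\ell$ be a primitive cube root of unity, and put $x_i=\omega^iu+\omega^{-i}v$ for $i=0,1,2$. The elementary symmetric functions of the $x_i$ are $0$, $-3uv$, and $u^3+v^3$. Moreover,
\[
x_i^\ell=\omega^{-i}u^\ell+\omega^iv^\ell,\qquad
x_i^2=\omega^{-i}u^2+2uv+\omega^iv^2 .
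\]
Multiplying out and summing over $i$ gives
\[
\sum_ix_i^{\ell+2}=3u^2v^2(u^{\ell-2}+v^{\ell-2}),\qquad
\sum_ix_i^{2\ell+1}=3uv(u^{2\ell-1}+v^{2\ell-1}).
\]
In either case, $\sum_ix_i^p$ is divisible by $u^{3m}+v^{3m}$.

Given $w\ne1$ with $w^m=1$, choose nonzero $u$ and $v$ with $(u/v)^3=-w$. Since $m$ is odd, $\sum_ix_i^p=0$. Since $w\ne1$, we have $x_0x_1x_2=u^3+v^3\ne0$, so after rescaling $(u,v)$ we may write $(x_0,x_1,x_2)=(-x,x-1,1)$. Then $F_p(x)=0$, while $\Phi(x)=3uv$ and $\Pi(x)=u^3+v^3$ are nonzero. Hence $\E_p$ vanishes at
\[
J(x)=\frac{27u^3v^3}{(u^3+v^3)^2}=\frac{27}{2-w-w^{-1}} .
\]
This produces $(m-1)/2=d$ distinct roots, which is all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
The Frobenius automorphism acts on the roots in Proposition~\ref{modl} through $w\mapsto w^\ell$. Since $\ell\equiv2$ or $2\ell\equiv1\pmod m$, the hypotheses say that this action is transitive on the pairs $\{w,w^{-1}\}$. Thus the monic polynomial $\E_p$ is irreducible modulo $\ell$, and hence over $\Q$. Lemma~\ref{symmetry} completes the proof.
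\end{proof}

\begin{proof}[Proof of Corollary~\ref{dickson}]
For $p=6r+7$ we have $d=r$ and $m=2r+1\ge5$. The group $(\Z/m\Z)^\times/\{\pm1\}$ has prime order $r$, and so it is generated by the class of $2$. Theorem~\ref{family} therefore applies. The four linear forms take the values $2,5,17,19$ at $r=2$ and $11,23,71,73$ at $r=11$. Their product thus has no fixed prime divisor, and Dickson's conjecture asserts that they are simultaneously prime infinitely often.
\end{proof}

\section{Trinomial values and reciprocity}\label{recip}

For a power series $A$ in $X$ and $Y$, let $[A]_n$ denote its homogeneous part of degree $n$. Define
\[
C(X,Y)=\log(e^X+e^Y-1).
\]
All the power series below have $p$-integral coefficients in degrees less than $p$. If $A$ and $B$ are two such series without constant term, then $[AB]_p$ is $p$-integral as well, and it depends only on the terms of $A$ and $B$ of degree less than $p$.

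We use three classical facts about the Hilbert symbols $(\alpha,\beta)_{\mathfrak l}$ of order $p$ in $\Q(\zeta)$; see \cite{Has} or \cite[Chapter VII]{FV}. Write $\mathfrak p=(1-\zeta)$.
\begin{enumerate}
\item[(a)] The product of $(\alpha,\beta)_{\mathfrak l}$ over all prime ideals $\mathfrak l$ equals $1$.
\item[(b)] Let $\mathfrak l\ne\mathfrak p$, and let $\alpha$ be a unit at $\mathfrak l$. Then $(\alpha,\beta)_{\mathfrak l}=1$ if $\beta$ is also a unit at $\mathfrak l$, or if $\alpha\equiv1\pmod{\mathfrak l}$.
\item[(c)] (Kummer's formula.) If $A,B\in\Z[x]$ and $A(1)=B(1)=1$, then
\[
(A(\zeta),B(\zeta))_{\mathfrak p}=\zeta^{\pm s},\qquad s=\sum_{k=1}^{p-1}(-1)^k\lambda_k(A)\lambda_{p-k}(B),
\]
where $\lambda_k(A)$ is the $k$th derivative of $\log A(e^X)$ at $X=0$. The sign depends only on the normalization of the symbol.
\end{enumerate}
Since $k!\,(p-1-k)!\equiv(-1)^{k+1}\pmod p$, the number $-s$ is congruent modulo $p$ to the coefficient of $X^p$ in $\log A(e^X)\cdot X\frac{d}{dX}\log B(e^X)$.

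\begin{proposition}\label{form}
Let $g\in\Z[x]$ be a monic divisor of $E_p$. Put $L(X)=\log g(e^X)$ and $\Lambda=L(X)-L(Y)$. Then
\begin{equation}\label{Q}
Q:=\sum_{j=1}^{p-1}j\,[\Lambda]_{p-j}\,[C]_j\equiv0\pmod p .
\end{equation}
Equivalently,
\begin{equation}\label{W}
\big[\big(XL'(X)-YL'(Y)\big)\,C\big]_p\equiv0\pmod p .
\end{equation}
\end{proposition}

\begin{proof}
For $0\le t\le p-1$, set
\[
\alpha=\frac{g(\zeta)}{g(\zeta^t)},\qquad \beta=\zeta^t+\zeta-1 .
\]
By Lemmas~\ref{unit} and~\ref{symmetry}, $\alpha$ is a unit. Also $\beta\equiv1\pmod{\mathfrak p}$, so $\beta\ne0$. The key observation is that
\[
g(\zeta)=g(1-\zeta)\equiv g(\zeta^t)\pmod\beta ,
\]
so that $\alpha\equiv1\pmod\beta$. By (b), $(\alpha,\beta)_{\mathfrak l}=1$ for every $\mathfrak l\ne\mathfrak p$. By (a), it follows that $(\alpha,\beta)_{\mathfrak p}=1$.

Now apply (c) with $B(x)=x^t+x-1$, taking first $A(x)=g(x)$ and then $A(x)=g(x^t)$, and subtract. This gives $Q(1,t)\equiv0\pmod p$ for every $t\in\F_p$. Since $Q$ is a form of degree $p$, we must have
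\[
Q\equiv\kappa\,(Y^p-X^{p-1}Y)\pmod p
\]
for some $\kappa\in\F_p$. But $Q(Y,X)=-Q(X,Y)$, and comparing the coefficients of $X^p$ and $Y^p$ shows that $\kappa=0$. This proves \eqref{Q}.

By Euler's identity for homogeneous polynomials, the left side of \eqref{W} equals $\sum_j(p-j)[\Lambda]_{p-j}[C]_j$, which is congruent to $-Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reciprocity}]
Let $a$ be a root of $g$ and put $b=1-a$. Since $(e^X-a)+(e^Y-b)=e^X+e^Y-1$, we have
\[
\frac{e^X}{e^X-a}\cdot\frac{e^Y}{e^Y-b}
=\frac{e^X}{e^X-a}\,\partial_YC+\frac{e^Y}{e^Y-b}\,\partial_XC .
\]
As $a$ runs over the roots of $g$, so does $b$. Summing gives
\begin{equation}\label{K}
K:=\sum_{g(a)=0}\frac{e^X}{e^X-a}\cdot\frac{e^Y}{e^Y-b}
=\partial_X\Lambda\,\partial_YC-\partial_Y\Lambda\,\partial_XC .
\end{equation}
Euler's identity now shows that
\[
X[K]_{p-2}=\sum_{j=1}^{p-1}\Big((p-j)[\Lambda]_{p-j}\,\partial_Y[C]_j-j\,[C]_j\,\partial_Y[\Lambda]_{p-j}\Big)\equiv-\partial_YQ\pmod p .
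\]
So $[K]_{p-2}\equiv0\pmod p$ by Proposition~\ref{form}.

It remains to identify the coefficients of $[K]_{p-2}$. We have
\[
\frac{e^X}{e^X-a}=\frac{\sum_{j=0}^{p-1}a^je^{-jX}}{1-a^pe^{-pX}} .
\]
In degrees less than $p$, the denominator is congruent modulo $p$ to the unit $1-a^p=b^p$. For $2\le k\le p-2$, the coefficient of $X^{k-1}$ is therefore congruent to
\[
\frac{(-1)^{k-1}\varphi_k(a)}{(k-1)!\,b^p}.
\]
The same holds with $a$ and $b$ exchanged. Taking the coefficient of $X^{k-1}Y^{p-k-1}$ in \eqref{K} proves the theorem.
\end{proof}

\section{A rank criterion for irreducibility}\label{rank}

Let
\[
T(X)=\frac1{J(e^X)}=\frac{2\cosh X-2}{(2\cosh X-1)^3},
\]
and let $\E_p^*(T)=T^d\E_p(1/T)$, a polynomial with constant term $1$. For $0\le i\le d-2$, define
\begin{equation}\label{theta}
W_i(X)=\frac{X\,T(X)^i\,T'(X)}{\E_p^*(T(X))},\qquad
\Theta_i=\big[\big(W_i(X)-W_i(Y)\big)\,C\big]_p\bmod p .
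\end{equation}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Suppose that $E_p=gh$ with $g,h\in\Z[x]$ monic and nonconstant. By Lemma~\ref{symmetry}, $g=\Pi^{2r}G(J)$ and $h=\Pi^{2s}H(J)$, where $GH=\E_p$ and the degrees $r$ and $s$ of $G$ and $H$ are positive with sum $d$. The leading terms of $sG'H$ and $rGH'$ cancel, so we can write
\[
U:=sG'H-rGH'=\sum_{i=0}^{d-2}u_iJ^{d-2-i}\qquad(u_i\in\Z).
\]
Since $g^s/h^r=G(J)^s/H(J)^r$ and $J(e^X)=1/T(X)$, the chain rule gives
\[
X\frac{d}{dX}\big(s\log g(e^X)-r\log h(e^X)\big)=-\sum_{i=0}^{d-2}u_iW_i(X).
\]
Applying \eqref{W} to $g$ and to $h$, we obtain $\sum_iu_i\Theta_i=0$. By hypothesis, then, $U\equiv0\pmod p$.

Thus $sG'/G=rH'/H$ in $\F_p(J)$. The numbers $r$ and $s$, and the multiplicities of all roots of $G$ and $H$ modulo $p$, are positive and less than $p$. Comparing poles, we see that $G$ and $H$ have the same roots in $\overline{\F}_p$, and hence so do $g$ and $h$. Every root of $E_p$ modulo $p$ is therefore multiple, contrary to Lemma~\ref{simple}.
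\end{proof}

The first prime for which there is anything to check is $p=17$, where $d=2$ and $\E_{17}^*=1+5T+T^2$. In general, for $r,s\ge1$ the coefficient of $X^rY^s$ in $C$ is
\[
c_{r,s}=\frac{(-1)^{r+s+1}}{r!\,s!}\sum_{j\ge1}j!\,(j-1)!\,S(r,j)\,S(s,j),
\]
where $S(r,j)$ is a Stirling number of the second kind. Modulo $17$ one finds
\[
W_0=2X^2+X^4+9X^6+8X^8+\cdots
\]
and
\[
(c_{7,8},c_{5,8},c_{3,8},c_{1,8})=(14,3,3,4),\qquad
(c_{9,6},c_{9,4},c_{9,2})=(9,13,4).
\]
The coefficient of $X^9Y^8$ in $\Theta_0$ is therefore
\[
2(14-9)+(3-13)+9(3-4)+8\cdot4\equiv6\pmod{17}.
\]
So the criterion applies. Of course $\E_{17}$ is visibly irreducible. The point of the example is that the congruences \eqref{W} are not automatic consequences of the symmetries in Lemma~\ref{symmetry}.

We close with two comments, neither of which is a proof of anything. Each $\Theta_i$ is an antisymmetric form of degree $p$ and so has about $p/2$ coefficients, while there are fewer than $p/6$ of these forms. Random forms of this shape would be linearly dependent with probability about $p^{-p/3}$, and this is our reason for expecting the hypothesis of Theorem~\ref{criterion} always to hold. On the other hand, for a single orbit of roots in $\F_p$, the congruences of Theorem~\ref{reciprocity} are a symmetrized form of the classical criteria for the first case of Fermat's last theorem. Proving the hypothesis for all $p$ is therefore likely to be at least as hard as settling the first case from those criteria alone.

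\end{document}
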